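\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lp}{\ell^\prime}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Smooth Bruhat intervals and lower intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u<w$ be permutations such that the Schubert variety indexed by $w$ is smooth at the point indexed by $u$. Using Hultman's broken rhombi, we find an adjacent transposition $s$ with $u<us$ for which either $ws<w$ or $us\not\le w$. Two conjectures follow:
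\begin{itemize}
\item[(1)] A Bruhat interval in a symmetric group is dual to a smooth interval if and only if it is a zircon, if and only if it is isomorphic to a lower interval in a Coxeter group. This was conjectured by Umutabazi, following Delanoy.
\item[(2)] The good word conjecture of Bump and Nakasuji holds in type $A$.
\end{itemize}
We also show that a lower interval in a finite Coxeter group determines the intersection lattice of the associated inversion arrangement. This answers a question of Hultman, Linusson, Shareshian and Sj\"ostrand.
\end{abstract}

\maketitle

\section{Introduction}
Consider two permutations $x\le y$ in the Bruhat order on $\Sn$, and choose a reduced word $y=\sigma_1\cdots\sigma_k$. The letters that can be omitted, one at a time, without leaving the interval $[x,y]$ are indexed by
\[
D=\{i\mid x\le \sigma_1\cdots\wh{\sigma_i}\cdots\sigma_k\}.
\]
The cardinality of $D$ does not depend on the word, and Deodhar's inequality says that it is at least $\ell(y)-\ell(x)$. We call $[x,y]$ {\em cosmooth} if equality holds. With $w_0$ denoting the longest permutation, this happens precisely when the Schubert variety $X(w_0x)$ is smooth at $w_0y$. Thus, cosmooth intervals are the duals of smooth ones.

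The obvious examples are the {\em lower intervals} $[e,y]$, where every letter can be omitted. Lower intervals in Coxeter groups are {\em zircons} in the sense of Marietti \cite{marietti}, meaning that all their nontrivial principal order ideals have special matchings. Umutabazi \cite{umutabazi} proved that a Bruhat interval in a Weyl group whose dual is a zircon is rationally smooth. Inspired by conjectures of Delanoy \cite{delanoy}, he went on to propose conjectures which predict the following, and he checked them for $n\le 9$:
\begin{itemize}
\item[(A)] For a Bruhat interval in $\Sn$, the properties of being cosmooth, being a zircon and being isomorphic to a lower interval are equivalent.
\end{itemize}
The lower interval in (A) must be allowed to come from a Coxeter group of another type; see Remark \ref{re:example}.

The same intervals arise in Casselman's problem on Iwahori fixed vectors. Bump and Nakasuji \cite{BN1} call $\sigma_1\cdots\sigma_k$ a {\em good word} for $x$ if omitting all letters indexed by $D$ at once leaves a word for $x$. They conjectured the next statement, not only for $\Sn$ but for all simply laced Weyl groups, and verified it in small ranks:
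\begin{itemize}
\item[(B)] If $[x,y]$ is cosmooth, then $y$ has a reduced word which is good for $x$.
\end{itemize}
See also \cite{BN2,LLL}. Good words were introduced in order to prove a product formula of Gindikin--Karpelevich type. That formula has since been established by geometric methods \cite{AMSS}, which do not produce good words. We are not aware of an earlier proof of (A) or (B) for all $n$.

In this paper we prove (A) and (B); the precise statement is Theorem \ref{th:collection}. We do not settle the analogue of (B) in types $D$ and $E$.

The method comes from Hultman's paper \cite{hultman} on inversion arrangements. By cutting the Bruhat graph into cosets of dihedral reflection subgroups, he showed that rational smoothness is obstructed by small configurations called {\em broken rhombi}. We localise this obstruction and turn it into a restriction on the set of places where the rank functions of two permutations agree (Lemma \ref{le:gap}). That restriction forces the existence of an adjacent transposition along which the interval can be reduced (Theorem \ref{th:main}). Both (A) and (B) then follow by induction.

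Once an interval has been recognised as a lower interval, it acquires an inversion arrangement. Hultman, Linusson, Shareshian and Sj\"ostrand asked in \cite[Section 10]{HLSS} whether, for finite Coxeter groups, the intersection lattice of this arrangement depends on the abstract poset only.  Using another of Hultman's lemmas on Bruhat graphs, we show that it does.

The paper is organised as follows. Section \ref{se:prel} collects notation and known facts. Broken rhombi enter in Section \ref{se:main}, where the main theorem is proved. We deduce (A) and (B) in Section \ref{se:lower}, and Section \ref{se:lattice} treats intersection lattices.

\section{Bruhat intervals and smoothness}\label{se:prel}
Our general references are \cite{BB} for Coxeter groups and \cite{BL} for Schubert varieties.

Let $(W,S)$ be a Coxeter system with identity $e$, length function $\ell$ and set of reflections $T$. The {\em Bruhat graph} has an edge $z\to zt$ whenever $t\in T$ and $\ell(z)<\ell(zt)$. Its transitive closure is the Bruhat order. If $\sigma_1\cdots\sigma_k$ is a reduced word for $y$, the $k$ elements $\sigma_1\cdots\wh{\sigma_i}\cdots\sigma_k$ are distinct, and they are exactly those $z$ with $z\to y$.

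\begin{proposition}[Lifting property]\label{pr:lifting}
Let $s\in S$, and suppose $a<as$ and $b<bs$. The relations $a\le b$, $a\le bs$ and $as\le bs$ are equivalent. The elements covered by $bs$ are $b$ together with all $cs$ such that $b$ covers $c$ and $c<cs$.
\end{proposition}

In particular, if $x<xs$, then $x\le z$ is equivalent to $x\le zs$ for every $z$. If $ys<y$, then $z\le y$ is equivalent to $zs\le y$.

Two distinct elements never cover three common elements, and an element which covers at most two elements lies in a standard parabolic subgroup of rank at most two \cite[Section 3]{BCM}. Moreover, if $\ell(a)\ge2$, each simple reflection below $a$ is below an element covered by $a$. This gives the following known fact.

\begin{proposition}\label{pr:coatoms}
If two distinct elements of $W$ cover the same elements, then some standard parabolic subgroup of rank two contains them both.
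\end{proposition}

A {\em special matching} of a poset is an involution $M$ such that $M(z)$ always covers or is covered by $z$, and such that $M(z)<M(z^\prime)$ whenever $z^\prime$ covers $z$ and $M(z)\ne z^\prime$. A finite graded poset is a {\em zircon} if the principal order ideal of every nonminimal element has a special matching. Right multiplication by $s$ is a special matching of $[e,y]$ if $ys<y$, so lower intervals are zircons.

Now let $W=\Sn$. Permutations are composed from right to left. We write $t_{ab}$ for the transposition of $a$ and $b$, and $s_i=t_{i,i+1}$. Thus, $zt_{ab}$ is obtained from $z$ by exchanging the entries in positions $a$ and $b$. An {\em ascent} of $z$ is an index $i$ with $z(i)<z(i+1)$.

Fix $w\in\Sn$. For $z\le w$, put $\deg(z)=\#\{t\in T\mid zt\le w\}$. This is the degree of $z$ in the undirected Bruhat graph on $[e,w]$. Exactly $\ell(z)$ of the edges at $z$ lead downwards.

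\begin{theorem}[Lakshmibai--Seshadri \cite{LS}]\label{th:LS}
The tangent space of $X(w)$ at $z\le w$ has dimension $\deg(z)$. Hence $\deg(z)\ge\ell(w)$, with equality if and only if $X(w)$ is smooth at $z$.
\end{theorem}

We say that $[u,w]$ is {\em smooth} if $X(w)$ is smooth at $u$. The singular locus is a union of Schubert varieties, so in this case $\deg(z)=\ell(w)$ for all $z\in[u,w]$. Left multiplication by $w_0$ reverses the edges of the Bruhat graph. Therefore, $[x,y]$ is cosmooth if and only if $[w_0y,w_0x]$ is smooth, and Theorem \ref{th:LS} contains Deodhar's inequality.

A {\em point} is a pair $(k,h)$ of integers with $0\le k,h\le n$. It lies in row $k$ and column $h$, and compass directions refer to matrix conventions. For integers, $[a,b]$ means $\{a,\ldots,b\}$. Define
\[
r_z(k,h)=\#\{p\le k\mid z(p)>h\},\qquad d_z=r_w-r_z.
\]
It is well known that $z\le w$ if and only if $d_z\ge0$ everywhere. Such difference functions are a standard tool in the study of singular loci; compare \cite{BW}.

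\begin{definition}
A point is {\em tight} for $z\le w$ if $d_z$ vanishes there.
\end{definition}

All points in rows $0$ and $n$ and in columns $0$ and $n$ are tight. If $a<b$ and $z(a)<z(b)$, let
\[
R_z(a,b)=[a,b-1]\times[z(a),z(b)-1].
\]
Passing from $z$ to $zt_{ab}$ increases the rank function by one on this rectangle and changes nothing elsewhere. Consequently,
\begin{equation}\label{eq:edge}
zt_{ab}\le w\iff R_z(a,b)\text{ contains no tight point.}
\end{equation}

Finally, suppose $i<p$ and $l<j$. The number of $q\in[i+1,p]$ with $l<z(q)\le j$ equals $r_z(p,l)-r_z(i,l)-r_z(p,j)+r_z(i,j)$. Subtracting the corresponding number for $w$, we see that if $(i,j)$ and $(p,l)$ are tight, then
\begin{equation}\label{eq:block}
\#\{q\in[i+1,p]\mid l<z(q)\le j\}\ge d_z(i,l)+d_z(p,j).
\end{equation}

\section{Broken rhombi and tight points}\label{se:main}
Throughout this section, $[u,w]$ is a smooth interval in $\Sn$.

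Suppose $a<b<c$ and $z(a)<z(b)<z(c)$. The rectangle $R_z(a,c)$ is the disjoint union of $R_z(a,b)$, $R_z(b,c)$ and the two {\em corners}
\[
[a,b-1]\times[z(b),z(c)-1]\qquad\text{and}\qquad[b,c-1]\times[z(a),z(b)-1].
\]
Rearrange the entries of $z$ in positions $a,b,c$ according to the pattern $231$, $312$ or $321$. The last choice increases the rank function by one on all of $R_z(a,c)$. The first two do the same, except that they leave out the first and the second corner, respectively.

Assume that $zt_{ab},zt_{bc}\le w$ and that both corners contain tight points. Then no common upper neighbour of $zt_{ab}$ and $zt_{bc}$ lies below $w$, so $(zt_{ab},z,zt_{bc})$ is a broken rhombus in Hultman's terminology. The next lemma and its proof are a local version of one direction of \cite[Theorem 5.3]{hultman}.

\begin{lemma}\label{le:rhombus}
Let $z\in[u,w]$, $a<b<c$ and $z(a)<z(b)<z(c)$. If $zt_{ab}\le w$ and $zt_{bc}\le w$, then one of the two corners contains no tight point.
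\end{lemma}
\begin{proof}
Put $t=t_{ab}$, and consider the cosets $C=z\langle t,t^\prime\rangle$, where $t^\prime\in T\setminus\{t\}$. Each of them contains $z$ and $zt$. Apart from the edge joining these two, every edge at $z$ or $zt$ lies in exactly one such coset. The Bruhat graph on $C$ is that of $\mathfrak{S}_2\times\mathfrak{S}_2$ or $\mathfrak{S}_3$, and $I=C\cap[e,w]$ is an order ideal in this group. Two elements of $C$ are adjacent precisely when their lengths have different parity. Hence, $z$ and $zt$ have equally many neighbours in $I$ unless $I$ has three or five elements.

Five is impossible. Indeed, the rank function of the top element of an $\mathfrak{S}_3$-coset is the pointwise maximum of those of the two elements just below it in the coset. If $I$ has three elements, then $z$ is its minimum, with two neighbours in $I$, whereas $zt$ has one.

Thus, $\deg(z)-\deg(zt)$ is the number of cosets with $\#I=3$. If both corners contained tight points, $z\langle t_{ab},t_{bc}\rangle$ would be such a coset. This contradicts $\deg(z)=\deg(zt)=\ell(w)$.
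\end{proof}

In order to locate broken rhombi, we need a supply of rectangles without tight points.

\begin{lemma}\label{le:visible}
Suppose $(k,h)$ is not tight for $z\le w$.
\begin{itemize}
\item[(a)] There is $a\le k$ with $z(a)\le h$ such that $[a,k]\times[z(a),h]$ contains no tight point.
\item[(b)] There is $c>k$ with $z(c)>h$ such that $[k,c-1]\times[h,z(c)-1]$ contains no tight point.
\end{itemize}
\end{lemma}
\begin{proof}
Choose an inclusion-maximal rectangle $[k_1,k]\times[h_1,h]$ without tight points. By maximality, there are tight points $(k_1-1,h^\prime)$ and $(k^\prime,h_1-1)$ with $h^\prime\in[h_1,h]$ and $k^\prime\in[k_1,k]$. Since $d_z(k^\prime,h^\prime)>0$, inequality \eqref{eq:block} provides $a\in[k_1,k^\prime]$ with $z(a)\in[h_1,h^\prime]$. This proves (a). Conjugating $z$ and $w$ by $w_0$ rotates $d_z$ by $180^\circ$ and turns (a) into (b).
\end{proof}

\begin{definition}
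A {\em gap} of $z\le w$ is a pair of tight points $(i,j)$, $(p,l)$ with $i<p$ and $l<j$ such that the rectangle $[i,p]\times[l,j]$ contains no other tight point.
\end{definition}

For instance, if $w=3412$, then $(1,3)$, $(3,1)$ is a gap of the singular point $1324$. The following lemma is the heart of the argument.

\begin{lemma}\label{le:gap}
No element of $[u,w]$ has a gap.
\end{lemma}
\begin{proof}
Otherwise, let $z$ be maximal among the elements of $[u,w]$ that have a gap. Choose a gap $(i,j)$, $(p,l)$ of $z$ with $i+j+p+l$ minimal, and put $Q=[i,p]\times[l,j]$. The points $(i,l)$ and $(p,j)$ are not tight. By \eqref{eq:block}, there is $b$ with
\[
i<b\le p,\qquad l<z(b)\le j.
\]
Apply Lemma \ref{le:visible}(a) to $(i,l)$ to obtain $a$, and Lemma \ref{le:visible}(b) to $(p,j)$ to obtain $c$. Then $a<b<c$ and $z(a)<z(b)<z(c)$.

We claim that $zt_{ab}\le w$. If not, let $(k,h)$ be a tight point of $R_z(a,b)$ which is as close as possible to $(i,l)\in R_z(a,b)$ in the taxicab metric. The rectangle spanned by $(k,h)$ and $(i,l)$ then contains no other tight point. The part of $R_z(a,b)$ weakly northwest of $(i,l)$ has no tight point, by the choice of $a$. Nor has the part weakly southeast of $(i,l)$, since it lies in $Q$ and misses column $j$ and row $p$. Two cases remain.
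\begin{itemize}
\item If $k<i$ and $l<h<j$, then $(k,h)$, $(p,l)$ is a gap.
\item If $i<k<p$ and $h<l$, then $(i,j)$, $(k,h)$ is a gap.
\end{itemize}
In each case, the rectangle of the new gap is the union of a part of $Q$ and the rectangle spanned by $(k,h)$ and $(i,l)$. The new gap has a smaller coordinate sum than the old one. This contradiction proves the claim.

Next, we claim that $zt_{bc}\le w$. If not, let $(k,h)$ be a tight point of $R_z(b,c)$ as close as possible to $(p,j)\in R_z(b,c)$. There is no tight point in $R_z(b,c)$ weakly southeast of $(p,j)$, by the choice of $c$. There is none weakly northwest of it either, since that part lies in $Q$ and misses row $i$ and column $l$. As before, we are left with two cases.
\begin{itemize}
\item If $b\le k<p$ and $h>j$, then $(k,h)$, $(p,l)$ is a gap. Its rectangle lies in the rows $\ge b$.
\item If $k>p$ and $z(b)\le h<j$, then $(i,j)$, $(k,h)$ is a gap. Its rectangle lies in the columns $\ge z(b)$.
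\end{itemize}
In both cases, the rectangle of the new gap is disjoint from $R_z(a,b)$. It is therefore also a gap of $zt_{ab}\in[u,w]$, contrary to the maximality of $z$.

We have shown that $zt_{ab},zt_{bc}\le w$. The tight point $(i,j)$ lies in the first corner of $R_z(a,c)$, and $(p,l)$ lies in the second. This contradicts Lemma \ref{le:rhombus}.
\end{proof}

From now on, tight means tight for $u$.

\begin{lemma}\label{le:ascent}
If $i$ is an ascent of $w$, there is a tight point $(i,j)$ with $w(i)\le j<w(i+1)$.
\end{lemma}
\begin{proof}
These are exactly the points where the rank functions of $w$ and $ws_i$ differ. If none of them were tight, replacing $w$ by $ws_i$ would not change the set of tight points. By \eqref{eq:edge}, $u$ would then have degree $\ell(w)$ in the Bruhat graph on $[e,ws_i]$ as well. Since $\ell(ws_i)=\ell(w)+1$, Theorem \ref{th:LS} forbids this.
\end{proof}

We can now prove the main result.

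\begin{theorem}\label{th:main}
If $[u,w]$ is smooth and $u<w$, then $u$ has an ascent $i$ such that $ws_i<w$ or $us_i\not\le w$.
\end{theorem}
\begin{proof}
Suppose not. Then every ascent $i$ of $u$ is an ascent of $w$, and by \eqref{eq:edge},
\begin{equation}\label{eq:free}
(i,h)\text{ is not tight for }u(i)\le h<u(i+1).
\end{equation}
Call an ascent $i$ of $u$ {\em rightward} if there is a tight point $(i,j)$ with $u(i+1)\le j<w(i+1)$, and let $j_i$ denote the least such $j$.

Let $i$ be rightward. Since $(i,j_i)$ is tight, $u$ and $w$ have equally many entries exceeding $j_i$ in the positions after $i$. One such entry of $w$ is $w(i+1)$. Hence, there is a least $c_i>i$ with $u(c_i)>j_i$. We have $c_i\ge i+2$ and $u(c_i-1)\le j_i$, so $c_i-1$ is an ascent of $u$ which comes after $i$. Furthermore,
\begin{equation}\label{eq:column}
d_u(p,j_i)=\#\{q\in[i+1,p]\mid w(q)>j_i\}>0\qquad\text{for }i<p<c_i.
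\end{equation}

Since $u<w$, there are ascents of $u$, and we have just seen that the last one is not rightward. Let $k$ be the first ascent of $u$ which is not rightward. By Lemma \ref{le:ascent} and \eqref{eq:free}, there is a tight point $(k,l)$ with $w(k)\le l<u(k)$.

Say that an ascent $i<k$ of $u$ is {\em open} if $l<j_i$ and $(i,h)$ is not tight for any $h$ with $l\le h<j_i$. Open ascents exist. Indeed, $u$ and $w$ have equally many entries $\le l$ in the first $k$ positions, and $w(k)\le l<u(k)$. Thus, there is a largest $a<k$ with $u(a)\le l$. Then $u(a)\le l<u(a+1)$, and $a$ is open by \eqref{eq:free} and the minimality of $j_a$.

Let $i$ be the last open ascent, and write $j=j_i$ and $c=c_i$. We claim that
\begin{equation}\label{eq:clear}
[i+1,c-1]\times[l,j]\text{ contains no tight point.}
\end{equation}
Otherwise, pick a tight point $(p,h)$ in this rectangle with $p$ minimal and, subject to that, $h$ maximal. By \eqref{eq:column}, $h<j$. Since $i$ is open, $(i,j)$, $(p,h)$ is a gap of $u$, which contradicts Lemma \ref{le:gap}.

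The point $(k,l)$ is tight and $k>i$, so \eqref{eq:clear} forces $k\ge c$. Hence, $c-1$ is an ascent of $u$ with $i<c-1<k$. In particular, it is rightward, and $j_{c-1}\ge u(c)>j>l$. Consider the points $(c-1,h)$. They are not tight for $l\le h\le j$, by \eqref{eq:clear}. They are not tight for $j<h<u(c)$, by \eqref{eq:free} and $u(c-1)\le j$. They are not tight for $u(c)\le h<j_{c-1}$, by the minimality of $j_{c-1}$. Thus $c-1$ is open, contradicting the choice of $i$.
\end{proof}

Multiplying on the left by $w_0$, we obtain the form in which the theorem will be used.

\begin{corollary}\label{co:descent}
If $[x,y]$ is cosmooth and $x<y$, there is an adjacent transposition $s$ with $ys<y$ such that $x<xs$ or $x\not\le ys$.
\end{corollary}

\section{Good words and lower intervals}\label{se:lower}
The two alternatives in Corollary \ref{co:descent} lead to two familiar reductions. We record their effect on the set $D$ from the introduction.

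\begin{lemma}\label{le:reduce}
Suppose $x\le y$ and $ys<y$ for an adjacent transposition $s$. Choose a reduced word $\sigma_1\cdots\sigma_{k-1}$ for $ys$ and append $\sigma_k=s$ to obtain one for $y$. Let $D$ be the set associated with $[x,y]$ and the longer word.
\begin{itemize}
\item[(a)] If $x<xs$, then $x\le ys$, and $[x,y]$ is the disjoint union of the pairs $\{z,zs\}$ with $z\in[x,ys]$ and $z<zs$. The set associated with $[x,ys]$ is $D\setminus\{k\}$, and $k\in D$.
\item[(b)] If $x\not\le ys$, then $xs<x$, and $z\mapsto zs$ is a poset isomorphism $[x,y]\to[xs,ys]$. The set associated with $[xs,ys]$ is $D$.
\end{itemize}
If $[x,y]$ is cosmooth, then so is $[x,ys]$ in case {\rm(a)}, and so is $[xs,ys]$ in case {\rm(b)}.
\end{lemma}
\begin{proof}
Part (a) is immediate from the lifting property, because $x\le z$ is equivalent to $x\le zs$.

In (b), we have $xs<x$ by (a). Every $z\in[x,y]$ satisfies $zs<z$, and every $z\in[xs,ys]$ satisfies $z<zs$, since otherwise lifting would give $x\le z\le ys$. The isomorphism now follows from Proposition \ref{pr:lifting}. It shows that omitting $\sigma_i$, $i<k$, from the longer word yields an element of $[x,y]$ if and only if omitting it from the shorter word yields an element of $[xs,ys]$. Also, $k\notin D$.

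For the last assertion, compare cardinalities with lengths.
\end{proof}

\begin{proposition}\label{pr:good}
If $[x,y]$ is cosmooth, then $y$ has a reduced word which is good for $x$.
\end{proposition}
\begin{proof}
We use induction on $\ell(y)$. If $x=y$, then $D$ is empty and every word is good. Otherwise, take $s$ from Corollary \ref{co:descent}. If $x<xs$, choose a reduced word for $ys$ which is good for $x$. If $x\not\le ys$, choose one which is good for $xs$. By Lemma \ref{le:reduce}, appending $s$ produces a good word for $x$ in both cases.
\end{proof}

The lower intervals that we need can all be found in a single group. Let $\wt W$ be the Coxeter group with one simple generator $\wt t$ for each transposition $t\in\Sn$, where the order of a product $\wt{t_1}\wt{t_2}$ is that of $t_1t_2$. This order is $2$ or $3$ for $t_1\ne t_2$, so $\wt W$ is simply laced. The homomorphism
\[
\pi:\wt W\to\Sn,\qquad \wt t\mapsto t,
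\]
is injective on every standard parabolic subgroup of rank at most two.

\begin{theorem}\label{th:lower}
If $[x,y]\subseteq\Sn$ is cosmooth, there is $\wt y\in\wt W$ such that $a\mapsto\pi(a)x$ is a poset isomorphism $[e,\wt y]\to[x,y]$.
\end{theorem}
\begin{proof}
Again we use induction on $\ell(y)$. If $x=y$, let $\wt y=e$. Otherwise, take $s$ from Corollary \ref{co:descent}. If $x\not\le ys$, Lemma \ref{le:reduce}(b) shows that the element which works for $[xs,ys]$ also works for $[x,y]$.

Assume $x<xs$, and define $f(a)=\pi(a)x$ for all $a\in\wt W$. By induction, $f$ restricts to an isomorphism $[e,v]\to[x,ys]$ for some $v\in\wt W$. Let $\tau$ be the simple generator with $\pi(\tau)=xsx^{-1}$, so that $f(a\tau)=f(a)s$ for all $a$. We claim that
\begin{equation}\label{eq:descents}
a\tau<a\iff f(a)s<f(a)\qquad\text{for all }a\le v.
\end{equation}
The forward implication holds because $f$ preserves order on $[e,v]$. Suppose $a$ is a counterexample to the converse, of minimal length. By lifting, $f(a)s\in[x,ys]$. Thus, $f(a)s=f(b)$ for some $b$ which is covered by $a$. Since $f(b)<f(b)s$, we have $b<b\tau$. Moreover, $b\tau\ne a$ and $\pi(b\tau)=\pi(a)$.

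By Proposition \ref{pr:lifting}, the elements of $[x,ys]$ covered by $f(a)=f(b)s$ are $f(b)$ and all $f(c)s$ such that $b$ covers $c$ and $f(c)<f(c)s$. By the minimality of $a$, the last inequality is equivalent to $c<c\tau$. When it holds, write $f(c)s=f(c^\prime)$, where $a$ covers $c^\prime$. Minimality gives $c^\prime\tau<c^\prime$. Then $c^\prime\tau$ and $c$ are elements of $[e,v]$ with the same image under $f$, so $c^\prime=c\tau$.

It follows that $a$ covers exactly $b$ and those $c\tau$ for which $b$ covers $c$ and $c<c\tau$. These are also the elements covered by $b\tau$. By Proposition \ref{pr:coatoms}, $a$ and $b\tau$ lie in a standard parabolic subgroup of rank two. But $\pi$ is injective on that subgroup. This contradiction proves \eqref{eq:descents}.

In particular, $v<v\tau$. Let $\wt y=v\tau$ and $A=\{a\le v\mid a<a\tau\}$. The interval $[e,\wt y]$ is the disjoint union of the pairs $\{a,a\tau\}$, $a\in A$. By \eqref{eq:descents} and Lemma \ref{le:reduce}(a), $f$ maps it bijectively onto $[x,y]$.

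It remains to compare the two orders. Let $a,b\in A$. By lifting, each of the relations $a\le b$, $a\le b\tau$ and $a\tau\le b\tau$ is equivalent to $f(a)\le f(b)$, and so is each of the corresponding relations between the images. Finally, consider the relations $a\tau\le b$ and $f(a\tau)\le f(b)$. Either of them forces $a\tau\in[e,v]$, the second because $f$ is injective on $[e,\wt y]$ and maps $[e,v]$ onto $[x,ys]$. They are therefore equivalent.
\end{proof}

Statements (A) and (B) are both contained in the following summary.

\begin{theorem}\label{th:collection}
For $x\le y$ in $\Sn$, the following are equivalent:
\begin{itemize}
\item[(i)] $[x,y]$ is cosmooth, i.e.\ $X(w_0x)$ is smooth at $w_0y$.
\item[(ii)] $y$ has a reduced word which is good for $x$.
\item[(iii)] $[x,y]$ is isomorphic to a lower interval in a simply laced Coxeter group.
\item[(iv)] $[x,y]$ is isomorphic to a lower interval in some Coxeter group.
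\item[(v)] $[x,y]$ is a zircon.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{pr:good} is (i) $\Rightarrow$ (ii). Conversely, a good word exhibits $x$ as a product of $\ell(y)-\#D$ simple reflections. Hence $\#D\le\ell(y)-\ell(x)$, and (i) follows from Deodhar's inequality.

Theorem \ref{th:lower} gives (i) $\Rightarrow$ (iii), and (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) are clear.

The implication (v) $\Rightarrow$ (i) is due to Umutabazi \cite{umutabazi}. It can also be seen as follows. Gaetz and Gao \cite{GG} proved that a special matching $M$ of an interval in $\Sn$ is an automorphism of its undirected Bruhat graph. Thus, if $x<y$, the elements $y$ and $M(y)$ have the same degree in $[x,y]$. Consequently, $\#D$ drops by exactly one when $[x,y]$ is replaced by the zircon $[x,M(y)]$, and induction applies.
\end{proof}

\begin{remark}\label{re:example}
{\em The proofs are constructive. Consider the smooth interval $[e,34521]$, whose dual is isomorphic to $[32145,54321]$. Repeated use of Corollary \ref{co:descent} produces the good word
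\[
54321=s_4\,s_3\,\underline{s_2}\,\underline{s_1}\,s_4\,s_3\,\underline{s_2}\,s_3\,s_4\,s_3,
\]
in which the underlined letters are those not indexed by $D$. Let $a,b,c,d$ be the generators of $\wt W$ corresponding to $t_{34},t_{24},t_{45},t_{14}$, respectively. Then $\wt y=cacbdcd$. This element lies above $cac$, $cbc$ and $cdc$. In any realisation of the poset as a lower interval, the generator corresponding to $c$ therefore fails to commute with three other generators. Hence, no realisation of type $A$ exists.}
\end{remark}

\section{Inversion arrangements revisited}\label{se:lattice}
An interval can usually be realised as a lower interval in many ways. We conclude by showing that all realisations in finite groups have inversion arrangements with the same intersection lattice. It was known that the poset decides whether the arrangement has as many regions as the interval has elements \cite[Theorem 3.4]{hultman}.

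Let $W$ be a finite Coxeter group in its reflection representation, and let $H_t$ be the hyperplane fixed by $t\in T$. For $w\in W$, put
\[
\inv(w)=\{t\in T\mid tw<w\},\qquad \A_w=\{H_t\mid t\in\inv(w)\}.
\]
A {\em flat} is a set of the form $\{t\in\inv(w)\mid H_t\supseteq U\}$, where $U$ is a subspace. The flats, ordered by inclusion, form a lattice isomorphic to the intersection lattice of $\A_w$.

Write $\lp(g)$ for the least number of reflections with product $g$, and $\Fix(g)$ for the fixed space of $g$. We use three known facts.
\begin{itemize}
\item[(a)] (Carter \cite{carter}.) We have $\lp(gt)<\lp(g)$ if and only if $H_t\supseteq\Fix(g)$. If reflections $t_1,\ldots,t_m$ have linearly independent roots, then $\Fix(t_1\cdots t_m)=H_{t_1}\cap\cdots\cap H_{t_m}$.
\item[(b)] (Dyer \cite{dyer}.) A poset isomorphism between Bruhat intervals is an isomorphism of their Bruhat graphs.
\item[(c)] (Hultman \cite[Lemma 3.3]{hultman}.) For any $z,z^\prime\in W$, there are directed paths from some $v\in W$ to $z$ and to $z^\prime$ whose lengths add up to $\lp(z^\prime z^{-1})$.
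\end{itemize}

\begin{theorem}\label{th:lattice}
Let $W$ and $W^\prime$ be finite Coxeter groups, $w\in W$ and $w^\prime\in W^\prime$. If $[e,w]\cong[e,w^\prime]$ as posets, then $\A_w$ and $\A_{w^\prime}$ have isomorphic intersection lattices.
\end{theorem}
\begin{proof}
Let $\dist$ denote distance in the undirected Bruhat graph on $[e,w]$. If $z,z^\prime\le w$, the paths in (c) stay inside $[e,w]$, so $\dist(z,z^\prime)=\lp(z^\prime z^{-1})$. For $z\le w$, define
\[
F(z)=\{t\in\inv(w)\mid\dist(tw,z)<\dist(w,z)\}.
\]
By (a), $F(z)=\{t\in\inv(w)\mid H_t\supseteq\Fix(zw^{-1})\}$, which is a flat.

Every flat $F$ arises in this way. To see this, we use the construction behind the injection of \cite{HLSS}. Fix a reduced word $w=\sigma_1\cdots\sigma_k$, so that $\inv(w)$ consists of the reflections $t_i=\sigma_1\cdots\sigma_i\cdots\sigma_1$. Choose $i_1<\cdots<i_m$ such that the roots of $t_{i_1},\ldots,t_{i_m}\in F$ form a basis for the span of the roots of $F$. The element $z=t_{i_1}\cdots t_{i_m}w$ is obtained by omitting the letters $\sigma_{i_1},\ldots,\sigma_{i_m}$, so $z\le w$. By (a), $F(z)=F$.

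Identify $t\in\inv(w)$ with the neighbour $tw$ of $w$. We have described the family of flats using only the Bruhat graph and its top vertex. By (b), these are determined by the poset.
\end{proof}

\begin{remark}
{\em Finiteness cannot be dropped. Let $w=abcdab$ in a Coxeter group with generators $a,b,c,d$, all of whose labels $m(p,q)$ are at least $7$. No braid move applies to a word of length at most six, so the poset $[e,w]$ does not depend on the labels. Put $\gamma_{pq}=2\cos(\pi/m(p,q))$. In the standard geometric representation, the linear relations among the inversion roots $\beta_1,\ldots,\beta_6$ are spanned by
\[
\beta_1+\beta_5=\gamma_{ab}\beta_2+\gamma_{ac}\beta_3+\gamma_{ad}\beta_4,\qquad
\beta_2+\beta_6=\gamma_{bc}\beta_3+\gamma_{bd}\beta_4+\gamma_{ab}\beta_5.
\]
If all labels are infinite, then $\beta_1,\beta_2,\beta_5,\beta_6$ are linearly dependent. If $m(a,c)$ is changed to $7$, any four of the six roots are independent.}
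\end{remark}

\end{document}
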